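\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theoremalpha}{Theorem}
\newtheorem{coralpha}[theoremalpha]{Corollary}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{question*}{Question}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\bG}{\mathbf G}
\newcommand{\sg}{\mathbf s}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Pseff}{Pseff}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}
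\DeclareMathOperator{\gon}{gon}
\newcommand{\AJt}{{}^{\rm t}\!\AJ}
\newcommand{\Psefft}{{}^{\rm t}\!\Pseff}

\title{Perfectness and dimension of the Abel-Jacobi faces of the symmetric product of a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bastianelli, Kouvidakis, Lopez and Viviani introduced the Abel-Jacobi faces of the cone of pseudoeffective $n$-cycles on the symmetric product $C_d$ of a curve. In certain ranges of $n$ and $d$, they proved that the tautological parts of these faces are perfect and found their dimensions. We prove that, for every curve and all $n$ and $d$, each Abel-Jacobi face is a perfect face of the entire pseudoeffective cone and is linearly spanned by contracted subvarieties. For a Petri general curve we determine the span and the dimension of every Abel-Jacobi face, tautological or not. These results hold in any characteristic.
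\end{abstract}

\maketitle

\section{Introduction}

A morphism of projective varieties singles out some faces of the pseudoeffective cones of its source, made of the classes that it contracts by a given amount \cite{DJV,FL16}. Outside the cases of curves and divisors, it is usually hard to say how large such a face is, or how the cone approaches it. We answer these two questions for the Abel-Jacobi morphism of a general curve, and the second one for every curve.

Let $C$ be a smooth projective irreducible curve of genus $g\ge1$, let $C_d$ be its $d$-fold symmetric product, and let
$$\alpha\colon C_d\to J:=\Pic^d(C)$$
be the Abel-Jacobi morphism. Denote by $\theta$ the class of a theta divisor and its pull-back to $C_d$, and by $x$ the ample class of $p_0+C_{d-1}$, where $p_0\in C$. They generate the \emph{tautological} subring $R^*(C_d)$ of the ring $N^*(C_d)$ of real cycles modulo numerical equivalence. The two rings agree when $C$ is very general \cite{BKLV1}. We write $\Pseff_n(C_d)\subset N_n(C_d)$ for the closure of the cone of effective $n$-cycles, and $\Psefft_n(C_d)\subset R_n(C_d)$ for the closure of the cone of tautological ones.

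For integers
\begin{equation}\label{E:range}
1+\max\{0,n-g\}\le r\le n\le d,
\end{equation}
Bastianelli, Kouvidakis, Lopez and Viviani \cite{BKLV} defined the \emph{Abel-Jacobi faces}
$$\AJ^r_n(C_d)=\{z\in\Pseff_n(C_d): z\cdot\theta^{n+1-r}=0\},\qquad
\AJt^r_n(C_d)=\AJ^r_n(C_d)\cap\Psefft_n(C_d).$$
The class of an $n$-dimensional subvariety $Z$ lies in $\AJ^r_n(C_d)$ exactly when $\dim\alpha(Z)\le n-r$. We then say that $Z$ is \emph{$r$-contracted}. Such a $Z$ is contained in $C_d^r=\{D\in C_d:\dim|D|\ge r\}$. A face of a cone is \emph{perfect} if its linear span is cut out by linear forms that are non-negative on the cone. A perfect face of dimension one is an \emph{edge}.

It is known that $\AJ^r_n(C_d)\ne\{0\}$ if and only if $n\le\dim C^r_d$ \cite[Prop.~3.12]{BKLV}. Theorem A of \cite{BKLV} gives sufficient conditions for the existence of non-trivial faces, of facets and of extremal rays. Theorem B of \cite{BKLV} shows that the non-zero faces $\AJt^r_n(C_d)$ form a maximal chain of perfect faces of $\Psefft_n(C_d)$ in the three cases
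\begin{equation}\label{E:three}
g\le\max\{n,d-n\},\qquad C_d^n\ne\emptyset,\qquad n=g-1,
\end{equation}
and their Theorem C does the same for hyperelliptic curves. For general $n$ and $d$ only bounds on the dimension are given \cite[Prop.~4.4]{BKLV}, and perfectness is left open even for the rays spanned by the classes $[C_d^r]$ \cite[\S3.4]{BKLV}.

Our first result needs no assumption on the curve, and concerns the entire cone.

\begin{theoremalpha}\label{T:A}
Let $C$ be any curve and let $n,d,r$ satisfy \eqref{E:range}.
\begin{enumerate}[(1)]
\item $\AJ^r_n(C_d)$ is a perfect face of $\Pseff_n(C_d)$, and its linear span is generated by classes of $r$-contracted subvarieties.
\item If $n\ge\dim C_d^{r+1}$, then $\AJ^r_n(C_d)$ is the closure of the cone generated by these classes.
\end{enumerate}
\end{theoremalpha}

Part (1) proves the statement $\mathrm{Weak}^r(\alpha)$ of \cite[Rmk.~3.4]{BKLV} for all $r$, and part (2) proves $\mathrm{Strong}^r(\alpha)$ in the given range. For $r=1$ these are numerical forms of the conjectures of Debarre, Jiang and Voisin \cite{DJV}. The weak one was known for $d\ge g$ over an uncountable field, by Fulger and Lehmann \cite[Thm.~1.2]{FL17b}.

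To state the dimension formula, set $t_+=\max\{t,0\}$, $\nu_j=\dim N_j(J)$ and
$$\rho_r=g-(r+1)(g-d+r),\qquad r_0=\max\{r,d-g+1\},\qquad \mu=\min\{n-r_0,\ \rho_{r_0}+r_0-n\}.$$

\begin{theoremalpha}\label{T:B}
Let $n,d,r$ satisfy \eqref{E:range}. For every curve $C$ we have
\begin{align}
\dim\AJt^r_n(C_d)&\ \ge\ (\min\{n,d-g\}-r+1)_++(\mu+1)_+,\label{E:dimt}\\
\dim\AJ^r_n(C_d)&\ \ge\ \sum_{r\le i\le\min\{n,d-g\}}\nu_{n-i}+\sum_{0\le j\le\mu}\nu_j.\label{E:dim}
\end{align}
Both are equalities, and $\AJt^r_n(C_d)$ is a perfect face of $\Psefft_n(C_d)$, in each of the following cases:
\begin{enumerate}[(a)]
\item $C$ is Petri general, and $n,d,r$ are arbitrary;
\item $C$ is arbitrary and $r\le d-g+1$;
\item $C$ is arbitrary and $2(n-r)\le\rho_r$.
\end{enumerate}
\end{theoremalpha}

For instance, if $C$ is Petri general, $r>d-g$ and $n\le\dim C_d^r$, then
$$\dim\AJt^r_n(C_d)=1+\min\{n-r,\ \dim C_d^r-n\}.$$
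In the cases (a), (b) and (c) we show more precisely that the span of $\AJ^r_n(C_d)$ is
\begin{equation}\label{E:V}
V^r_n:=\{z\in N_n(C_d): \alpha_*(x^iz)=0\text{ for }0\le i<r\}\cap\theta^{A_r}N^*(C_d),\qquad A_r:=r(g-d+r-1)_+,
\end{equation}
and that the span of $\AJt^r_n(C_d)$ is $V^r_n\cap R_n(C_d)$. The divisibility by $\theta^{A_r}$ is a constraint that does not appear in \cite{BKLV}. It explains why the upper bound found there is in general not attained.

These theorems bring Theorem A of \cite{BKLV} to its sharp form, and show that the list \eqref{E:three} cannot be enlarged.

\begin{coralpha}\label{C:C}
Let $1\le n\le d-1$.
\begin{enumerate}[(1)]
\item If $d\ge\frac{n+g+1}2$, then $\Psefft_n(C_d)$ has a non-zero Abel-Jacobi face for every curve $C$. Otherwise it has none when $C$ is Brill-Noether general.
\item Let $n\le g$. If $d\ge g$ or $d-n\ge g/2$, then $\AJt^1_n(C_d)$ is a facet of $\Psefft_n(C_d)$ for every curve $C$. Otherwise it is not a facet when $C$ is Petri general.
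\item Let $C$ be Brill-Noether general, $r\ge\max\{1,d-g+1\}$, $\rho_r\ge0$ and $n=r+\rho_r$. Then $[C_d^r]$ spans an edge of $\Pseff_n(C_d)$ and of $\Psefft_n(C_d)$.
\item If $C$ is Brill-Noether general, the non-zero faces $\AJt^r_n(C_d)$ form a maximal chain only in the cases \eqref{E:three}.
\end{enumerate}
\end{coralpha}

The shape of the faces is a much finer matter than their span, as the next result shows. Its last assertion uses the recent proof of Nagata's conjecture \cite{OAI,Tev}, on which nothing else in this paper depends.

\begin{coralpha}\label{C:D}
Let $C$ be a very general complex curve. Let $0\le m\le c<\gon(C)$ with $1\le c\le g-2$, and set $r=g-1-c$. Then
$$\AJ^r_{r+m}(C_{2g-2-c})\cong\Pseff_m(C_c)$$
by a linear map defined over $\Q$. If $g\ge10$ is not a square, the two-dimensional face $\AJ^{g-3}_{g-2}(C_{2g-4})$ has an irrational extremal ray.
\end{coralpha}

Theorem \ref{T:A} follows from a linear bound for the distance from a pseudoeffective class to the span of the contracted subvarieties (\S\ref{S:perfect}). Its proof makes quantitative two arguments of Fulger and Lehmann, those for projective bundles \cite[\S3]{FL17b} and for exceptional classes \cite[\S4]{FL16}. The lower bounds in Theorem \ref{T:B} come from a computation with the Harris-Tu formula \cite{HT} (\S\ref{S:span}). The upper bounds rest on the Lefschetz theorem of Fulton and Lazarsfeld for degeneracy loci \cite{FuLa}, studied further by Debarre \cite{Deb} (\S\ref{S:Petri}). The corollaries are deduced in \S\ref{S:cor}.

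We do not settle the following.

\begin{question*}
Does Theorem \ref{T:A}(2) hold when $n<\dim C_d^{r+1}$? Is the tautological face $\AJt^r_n(C_d)$ perfect for every special curve?
\end{question*}

\section{Preliminaries}

\subsection{Notations and conventions}

The ground field is algebraically closed, of any characteristic. Subvarieties are irreducible, and $\dim\emptyset=-\infty$. Chow groups have rational coefficients. We write $H^*$ for $\Q_\ell$-adic cohomology, with $\ell$ prime to the characteristic and Tate twists ignored. Pull-backs of bundles and classes are often omitted. For a vector bundle $E$, $\PP(E)$ is the bundle of lines and $\sg(E)=c(E)^{-1}$ is the Segre class. We set $1/m!=0$ for $m<0$. The linear span of a set $X$ is $\langle X\rangle$.

If $H$ is ample on a projective variety $X$, then $z\mapsto H^m\cdot z$ is the restriction to $\Pseff_m(X)$ of a norm on $N_m(X)$ \cite[Thm.~1.4]{FL17a}.

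\subsection{Varieties of linear series}\label{SS:G}

We recall some constructions from \cite[Chap.~IV, VII]{ACGH}. Take a Poincar\'e bundle $\mathcal L$ on $C\times J$ that is trivial on $\{p_0\}\times J$, and a reduced divisor $\Gamma$ on $C$ of large degree $f$. Pushing $\mathcal L(\Gamma)\to\mathcal L(\Gamma)|_{\Gamma\times J}$ forward to $J$ gives a map of vector bundles
$$u\colon E\to F,\qquad \operatorname{rk}E=e:=d+f-g+1,\quad\operatorname{rk}F=f,$$
with kernel $H^0(L)$ and cokernel $H^1(L)$ at $L\in J$. The bundle $E^\vee$ is ample and $F$ is a sum of algebraically trivial line bundles, so $E^\vee\otimes F$ is ample. In cohomology, hence numerically,
\begin{equation}\label{E:Poincare}
\sg_i(E)=\frac{\theta^i}{i!},\qquad \alpha_*(x^i)=\frac{\theta^{g-d+i}}{(g-d+i)!}.
\end{equation}

For $r\ge0$, let $\sigma\colon\bG\to J$ be the Grassmann bundle of $(r+1)$-dimensional subspaces of $E$, with universal subbundle $S$. The scheme of linear series $G=G^r_d\subset\bG$ is the zero scheme of $S\to F$. It has expected dimension $\rho_r$ and image $W^r_d\subset J$. Let $G^\circ\subset G$ be the open set of complete series. The map $G^\circ\to J\setminus W_d^{r+1}$ is a closed embedding. There are morphisms
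$$G\xleftarrow{\ \varphi\ }\PP(S|_G)\xrightarrow{\ \psi\ }C_d,$$
with $\psi^*x=c_1(\cO(1))$. The image of $\psi$ is $C_d^r$, and $\psi$ embeds $\varphi^{-1}(G^\circ)$ with image $C_d^r\setminus C_d^{r+1}$. For $Y\in\CH_m(G)$ we set $\Phi(Y)=\psi_*\varphi^*Y\in N_{m+r}(C_d)$. If $Y$ is effective, $\Phi(Y)$ is a non-negative combination of $r$-contracted subvarieties. By the projection formula,
\begin{equation}\label{E:Phi}
\alpha_*(x^i\,\Phi(Y))=\sigma_*(\sg_{i-r}(S)\cap Y).
\end{equation}

The curve $C$ is \emph{Petri general} if every $G^r_d$ with $g-d+r\ge0$ is smooth of pure dimension $\rho_r$ (empty if $\rho_r<0$). This holds on a dense open subset of the moduli space \cite{Gie}. We use \emph{Brill-Noether general} in the sense of \cite[Fact~3.8]{BKLV}. For such a curve and $r\ge\max\{1,d-g+1\}$, the locus $C_d^r$ is empty or of dimension $r+\rho_r=d-r(g-d+r)$.

\subsection{Numerical classes}\label{SS:num}

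By Collino's theorem \cite{Col}, the ring $\CH^*(C_d)$ is generated by $x$ and $\alpha^*\CH^*(J)$.

Call a rational cycle $\omega$ of codimension $b\le g/2$ on $J$ \emph{primitive} if $\omega\,\theta^{g-2b+1}=0$ in $H^*(J)$. Let $\Pi^b\subset N^b(J)$ be the real span of these cycles, with $\Pi^b=0$ for $b>g/2$. On an abelian variety the primitive components of an algebraic class are algebraic (Lieberman; see \cite[Thm.~2A11]{Kle}). Hence
$$N^j(J)=\sum_{b\le\min\{j,g-j\}}\theta^{j-b}\,\Pi^b.$$
For $\omega\in\Pi^b$ and $\omega'\in\Pi^{b'}$ put $(\omega,\omega')=\omega\cdot\omega'\cdot\theta^{g-b-b'}$. This is zero if $b\ne b'$. So an element of $\Pi^b$ orthogonal to $\Pi^b$ is numerically trivial, that is, the pairing is non-degenerate on each $\Pi^b$. It follows that the above sum is direct, and that
\begin{equation}\label{E:nu}
\nu_j=\dim N^j(J)=\sum_{b\le j}\dim\Pi^b\qquad\text{for }j\le g/2.
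\end{equation}

\section{Perfectness of the Abel-Jacobi faces}\label{S:perfect}

In this section $C$ is arbitrary, and we prove Theorem \ref{T:A}. Let $L^r_n\subset N_n(C_d)$ be the linear span of the classes of $r$-contracted subvarieties, and set
$$\varepsilon=\sum_{j=0}^{r-1}x^j\theta^{n-j}\in N^n(C_d).$$
Each summand is nef and divisible by $\theta^{n+1-r}$, so $\varepsilon$ vanishes on $\AJ^r_n(C_d)$ and on $L^r_n$. Fix a norm on $N_*(C_d)$.

Apply \S\ref{SS:G} with an integer $s\ge0$ in place of $r$, and let $Q=S/\cO(-1)$ on $\PP(S|_G)$. For $0\le j\le s$ and $Y\in\CH_m(G)$, put
$$\Phi_j(Y)=\psi_*\big(c_{s-j}(Q)\cap\varphi^*Y\big)\in N_{m+j}(C_d).$$
In particular $\Phi_s=\Phi$.

\begin{lemma}\label{L:degree}
There is a constant $M$ such that $\|\Phi_j(Y)\|\le M\,\theta^m\cdot Y$ for all $j$ and all $m$-dimensional subvarieties $Y\subset G$ that meet $G^\circ$.
\end{lemma}

\begin{proof}
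Let $H$ be an ample divisor on $\bG$. For $\eta\in\CH^*(J)$, the number $x^i\eta\cdot\Phi_j(Y)$ is the degree on $Y$ of $\eta$ times a fixed polynomial in the Chern classes of $S$. By Collino's theorem, $\Phi_j(Y)$ is therefore a linear function of $[Y]\in N_m(\bG)$. Hence $\|\Phi_j(Y)\|\le M'H^m\cdot Y$ for some constant $M'$.

Let $\Theta$ be a theta divisor, and choose $c>0$ such that $\sigma_*\cO_G(-H)\otimes\cO_J(c\Theta)$ is globally generated. The map $G\to J$ is finite over $J\setminus W_d^{s+1}$, so $\cO_G(c\sigma^*\Theta-H)$ has no base point in $G^\circ$. It thus has a section that does not vanish identically on $Y$. As $\theta$ and $H$ are nef,
$$(c^m\theta^m-H^m)\cdot Y=(c\theta-H)\cdot\sum_{i=0}^{m-1}(c\theta)^iH^{m-1-i}\cdot Y\ge0.$$
The lemma follows.
\end{proof}

\begin{prop}\label{P:estimate}
There is a constant $M$ such that
$$\dist(z,L^r_n)\le M\,\varepsilon\cdot z\qquad\text{for all }z\in\Pseff_n(C_d).$$
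If $n\ge\dim C_d^{r+1}$, we may replace $L^r_n$ by the cone generated by the $r$-contracted subvarieties. If $n>\dim C_d^{r+1}$, we may replace it by the cone generated by the classes $\Phi(Y)$, where $Y\subset G^r_d$ is a subvariety of dimension $n-r$.
\end{prop}

\begin{proof}
The distance to a convex cone is continuous, subadditive and positively homogeneous. So we may assume that $z$ is the class of a subvariety $Z$. Let $s=\dim|D|$ for general $D\in Z$; it takes finitely many values. Let $G=G^s_d$, and let $\widetilde Z\subset\PP(S|_G)$ be the subvariety that maps birationally onto $Z$. Set $Y_j=\varphi_*(x^j\cap[\widetilde Z])\in\CH_{n-j}(G)$.

From $c(Q)=c(S)/(1-x)$ we get $\varphi_*(x^ic_{s-j}(Q)\cap\varphi^*Y)=\delta_{ij}Y$ for $0\le i,j\le s$. A class $w$ on $\PP(S|_G)$ is determined by the classes $\varphi_*(x^i\cap w)$, $0\le i\le s$ \cite[Thm.~3.3]{Ful}. Hence $[\widetilde Z]=\sum_jc_{s-j}(Q)\cap\varphi^*Y_j$, and
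\begin{equation}\label{E:decomp}
[Z]=\sum_{j=0}^s\Phi_j(Y_j).
\end{equation}

If $j\ge r$, then $\Phi_j(Y_j)$ is represented by a cycle lying over a subset of $J$ of dimension at most $n-j\le n-r$. So it belongs to $L^r_n$.

If $j<r$, cut $\widetilde Z$ by $j$ general members of a base point free multiple of $x$. The result has pure dimension $n-j$, and it meets the proper closed subset $\widetilde Z\setminus\varphi^{-1}(G^\circ)$ in smaller dimension. Thus $Y_j$ is a non-negative combination of subvarieties that meet $G^\circ$. Lemma \ref{L:degree} gives
$$\|\Phi_j(Y_j)\|\le M\,\theta^{n-j}\cdot Y_j=M\,x^j\theta^{n-j}\cdot Z.$$
Summing over $j<r$ proves the first assertion.

For the other two, note that if $s\le r$ the only possible term of \eqref{E:decomp} with $j\ge r$ is $\Phi(Y_r)$, and $Y_r$ is effective. If $s>r$, then $Z\subset C_d^{r+1}$. This is impossible when $n>\dim C_d^{r+1}$. When $n=\dim C_d^{r+1}$, it makes $Z$ a component of $C_d^{r+1}$. Then $Z$ contains $|D|$ for general $D\in Z$, so $Z$ is itself $r$-contracted.
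\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
Since $\varepsilon$ vanishes on $\AJ^r_n(C_d)$, Proposition \ref{P:estimate} gives part (2) and the inclusion $\AJ^r_n(C_d)\subset L^r_n$. The generators of $L^r_n$ lie in the face, so $\langle\AJ^r_n(C_d)\rangle=L^r_n$.

Let $\beta\in N^n(C_d)$ vanish on $L^r_n$. Then $|\beta\cdot z|$ is bounded by a multiple of $\dist(z,L^r_n)$. By Proposition \ref{P:estimate}, $\beta+t\varepsilon$ is nef for $t\gg0$. So $\beta$ is the difference of the two nef classes $\beta+t\varepsilon$ and $t\varepsilon$, both in $(L^r_n)^\perp$. Therefore $(L^r_n)^\perp$ has a basis of nef classes, and the face is perfect.
\end{proof}

Restricting these nef classes to $R_n(C_d)$, we get the following.

\begin{cor}\label{C:taut}
If $\langle\AJt^r_n(C_d)\rangle=L^r_n\cap R_n(C_d)$, then $\AJt^r_n(C_d)$ is a perfect face of $\Psefft_n(C_d)$.\qed
\end{cor}

\section{The expected span}\label{S:span}

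The curve $C$ is still arbitrary. Here we compute the dimension of the space $V^r_n$ of \eqref{E:V} and show that $V^r_n\subset L^r_n$. Set
$$K^r_n=\{z\in N_n(C_d):\alpha_*(x^iz)=0\text{ for }0\le i<r\}.$$
Thus $V^r_n=K^r_n\cap\theta^{A_r}N^*(C_d)$, and $L^r_n\subset K^r_n$ for dimension reasons.

\subsection{Coordinates}

To $z\in N_n(C_d)$ and $\omega\in\Pi^b$, with $b\le n$, we attach the numbers
$$a_i(z,\omega)=z\cdot\omega\,x^i\,\theta^{n-b-i},\qquad0\le i\le n-b.$$
By \S\ref{SS:num} they define an injective linear map
$$a\colon N_n(C_d)\hookrightarrow\bigoplus_{b\le n}(\Pi^b)^\vee\otimes\R^{n-b+1},$$
and $K^r_n$ is given by the vanishing of all $a_i(z,\omega)$ with $i<r$. In particular $K^r_n=0$ for $r>n$.

Let $T_t$ be the span of the sequences $\big(1/(g-d+i+j)!\big)_{i\ge0}$ with $0\le j\le t$. Taking a common denominator, we find
\begin{equation}\label{E:T}
T_t=\Big\{\Big(\frac{P(i)}{(g-d+i+t)!}\Big)_{i\ge0}: P\text{ a polynomial of degree}\le t\Big\}\qquad\text{if }g-d+t\ge0.
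\end{equation}
For a space $T$ of sequences, let $T[m]\subset\R^{m+1}$ be the space of their restrictions to $0\le i\le m$.

\begin{lemma}\label{L:coord}
Let $A\ge0$. The map $a$ identifies $N_n(C_d)\cap\theta^AN^*(C_d)$ with
$$\bigoplus_b(\Pi^b)^\vee\otimes T_{d-n-A-b}[n-b].$$
A class $z$ is tautological if and only if $a(z)$ lies in the summand $b=0$.
\end{lemma}

\begin{proof}
The subspace in question is spanned by the classes $z=\omega'x^j\theta^{d-n-b'-j}$, where $\omega'\in\Pi^{b'}$ and $0\le j\le d-n-A-b'$. By \eqref{E:Poincare},
$$a_i(z,\omega)=\frac{(\omega,\omega')}{(g-d+i+j)!}.$$
The spaces $\Pi^b$ are mutually orthogonal and non-degenerate, which gives the first claim. The second follows from the case $A=0$ and the injectivity of $a$.
\end{proof}

Suppose now that $r\ge d-g+1$, and write
\begin{equation}\label{E:hk}
h=g-d+r\ge1,\qquad\rho=\rho_r,\qquad k=\rho+r-n,\qquad\text{so that}\quad d-n-A_r=r+k.
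\end{equation}
Let $U_j\subset T_{r+j}$ be the subspace of sequences that vanish for $i<r$. By \eqref{E:T} with $t=r-1$, we have $U_j=0$ for $j<0$. For $j\ge0$, the space $U_j$ consists of the sequences
\begin{equation}\label{E:U}
\frac{i(i-1)\cdots(i-r+1)\,P(i)}{(h+i+j)!},\qquad\deg P\le j.
\end{equation}
Lemma \ref{L:coord} gives
\begin{equation}\label{E:aV}
a(V^r_n)=\bigoplus_b(\Pi^b)^\vee\otimes U_{k-b}[n-b].
\end{equation}

\begin{prop}\label{P:dimV}
The dimensions of $V^r_n\cap R_n(C_d)$ and of $V^r_n$ are the right-hand sides of \eqref{E:dimt} and \eqref{E:dim}, respectively. If $r\le d-g+1$ or $2(n-r)\le\rho_r$, then $V^r_n=K^r_n$.
\end{prop}

\begin{proof}
Let first $r\ge d-g+1$, so that $\mu=\min\{k,n-r\}\le\rho/2\le g/2$. By \eqref{E:U} and interpolation at $i=r,\dots,n-b$, we have $\dim U_{k-b}[n-b]=(\mu-b+1)_+$. The two dimensions now follow from \eqref{E:aV} and \eqref{E:nu}. If $2(n-r)\le\rho$, that is $k\ge n-r$, then $U_{k-b}[n-b]$ contains every vector that vanishes for $i<r$. So $V^r_n=K^r_n$.

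If $r\le d-g+1$, then $A_r=0$ and $V^r_n=K^r_n$ by definition. Let $r\le d-g$ and $\eta\in N_{n-r}(J)$. By \eqref{E:Poincare}, $\alpha_*(x^i\cdot x^{d-g-r}\alpha^*\eta)$ is zero for $i<r$ and equals $\eta$ for $i=r$. Hence
\begin{equation}\label{E:split}
V^r_n=V^{r+1}_n\oplus x^{d-g-r}\alpha^*N_{n-r}(J),
\end{equation}
and the second summand has dimension $\nu_{n-r}$. The same holds for the tautological parts, with second summand $\R\,x^{d-g-r}\theta^{g-n+r}$. We conclude by descending induction on $r$.
\end{proof}

\subsection{Contracted cycles}

In the next two lemmas we assume $r\ge1$, $h\ge1$ and $\rho\ge0$. On $\bG$, let $\kappa=c_{\rm top}(S^\vee\otimes F)$ and $\lambda=c_1(S^\vee)$.

\begin{lemma}\label{L:limit}
There is an effective $\rho$-cycle $\mathcal G$ on $G=G^r_d$ whose class in $\CH_\rho(\bG)$ is $\kappa$.
\end{lemma}

\begin{proof}
If $C$ is Petri general, take $\mathcal G=[G]$. In general, $C$ is the special fibre of a smooth family, over a smooth curve, whose other fibres are Petri general. After an \'etale base change, $p_0$ and the points of $\Gamma$ extend to sections, and the constructions of \S\ref{SS:G} can be made in the family. Away from the special fibre, the zero scheme of $S\to F$ represents $\kappa$. Its specialization \cite[\S20.3]{Ful} is effective, is supported on $G$, and represents $\kappa$.
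\end{proof}

\begin{lemma}\label{L:HT}
Let $\gamma$ be a rational polynomial of weighted degree $j\le\rho$ in the Chern classes of $S$. There is $P_\gamma\in\Q[t]$ of degree at most $r+j$ such that, for all $i\ge0$,
$$\sigma_*(\sg_{i-r}(S)\,\gamma\,\kappa)=\frac{P_\gamma(i)}{(h+i+j)!}\,\theta^{g-\rho+i+j-r}\qquad\text{in }H^*(J).$$
The sequence $v_\gamma=\big(P_\gamma(i)/(h+i+j)!\big)_{i\ge0}$ lies in $U_j$. Moreover $v_1,v_\lambda,\dots,v_{\lambda^j}$ form a basis of $U_j$.
\end{lemma}

\begin{proof}
Consider the bundle $\tau$ of flags $S_1\subset\dots\subset S_{r+1}=S\subset E$ over $J$, with $\operatorname{rk}S_p=p$. Set $S_0=0$ and $\xi_p=-c_1(S_{p+1}/S_p)$ for $0\le p\le r$. In cohomology, $\kappa=(\xi_0\cdots\xi_r)^f$. The flag bundle is the tower of the $\PP(E/S_q)$, and $\sg(E/S_q)=\sg(E)\prod_{p<q}(1-\xi_p)$. So $\tau_*$ is computed by multiplying by $\prod_{p<q}(\xi_q-\xi_p)$ and then replacing each $\xi_p^m$ by $\sg_{m-e+1}(E)$. With \eqref{E:Poincare}, this gives the Harris-Tu formula
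$$\tau_*(\xi_0^{m_0}\cdots\xi_r^{m_r}\kappa)=\det\big(\sg_{g-d+m_p+q}(E)\big)_{0\le p,q\le r}
=\frac{\prod_{p<q}(m_p-m_q)}{\prod_p(h+m_p)!}\ \theta^{\sum_p(g-d+m_p+p)}.$$
The last equality is Vandermonde's determinant, after multiplying row $p$ by $(h+m_p)!$.

The class to be computed is $\tau_*(\xi_0^i\,\xi_1^{r-1}\xi_2^{r-2}\cdots\xi_{r}^0\,\gamma\,\kappa)$. A monomial $\prod\xi_p^{b_p}$ of $\gamma$ gives $m_0=i+b_0$ and $m_p=r-p+b_p$ for $p\ge1$. It contributes to $P_\gamma(t)$ a constant multiple of
\begin{equation}\label{E:contrib}
\prod_{p=1}^r(t+b_0-m_p)\prod_{l=b_0+1}^j(t+h+l).
\end{equation}
This proves the formula and the bound on the degree. For $i<r$ the left-hand side of the formula is zero, while the power of $\theta$ is not. Hence $v_\gamma\in U_j$.

At $t=-h-j$, the product \eqref{E:contrib} vanishes unless the monomial is $\xi_0^j$. For this monomial its value is $\prod_{p=1}^r(p-r-h)\ne0$. If $\gamma=\lambda^j=(\sum\xi_p)^j$, the constant in front is also non-zero, since $m_1,\dots,m_r$ are then distinct. So $P_{\lambda^j}$ is not divisible by $t+h+j$, which means that $v_{\lambda^j}\notin U_{j-1}$. As $U_{j-1}\subset U_j$ and $\dim U_j=j+1$, the last claim follows by induction.
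\end{proof}

\begin{prop}\label{P:lower}
For every curve, $V^r_n\subset L^r_n$ and $V^r_n\cap R_n(C_d)\subset\langle\AJt^r_n(C_d)\rangle$.
\end{prop}

\begin{proof}
The second summand of \eqref{E:split} consists of cycles lying over subsets of $J$ of dimension $n-r$, so it is contained in $L^r_n$. The effective class $x^{d-g-r}\theta^{g-n+r}$ lies in $\AJt^r_n(C_d)$. We may therefore assume $r\ge d-g+1$. By \eqref{E:aV} we may also assume $k\ge0$, and then $\rho\ge k\ge0$.

For $\omega'\in\Pi^{b}$ and $0\le j\le k-b$, consider
$$z=\Phi\big(\omega'\lambda^j\theta^{k-b-j}\cap\mathcal G\big)\in L^r_n.$$
By \eqref{E:Phi} and Lemma \ref{L:HT}, $a_i(z,\omega)=(\omega,\omega')\,v_{\lambda^j}(i)$ for every primitive $\omega$. By \eqref{E:aV} and the last claim of Lemma \ref{L:HT}, these classes span $V^r_n$, and those with $b=0$ span $V^r_n\cap R_n(C_d)$.

Finally, $H=\lambda+t\theta$ is ample on $\bG$ for $t\gg0$. The classes $\Phi(H^j\theta^{k-j}\cap\mathcal G)$, $0\le j\le k$, also span $V^r_n\cap R_n(C_d)$. They are effective, because $H$ and $\theta$ are semiample. Hence they lie in $\AJt^r_n(C_d)$.
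\end{proof}

\section{Petri general curves}\label{S:Petri}

We now prove the opposite inclusion $L^r_n\subset V^r_n$ for Petri general curves. The first lemma is due to Fulton and Lazarsfeld \cite[Prop.~1.2]{FuLa}. We recall their argument in a form valid in every characteristic.

\begin{lemma}\label{L:Lef}
Let $u\colon E\to F$ be any map of vector bundles of ranks $e\le f$ on $J$, with $E^\vee\otimes F$ ample. Let $\bG$ be the bundle of $m$-dimensional subspaces of $E$, let $G\subset\bG$ be the zero scheme of $S\to F$, and let $\rho=g-m(f-e+m)$. Then $H^j(\bG)\to H^j(G)$ is surjective for $j<\rho$.
\end{lemma}

\begin{proof}
It suffices to show that $H_c^{j+1}(\bG\setminus G)=0$ for $j<\rho$. By Poincar\'e duality, this means that $H^i(\bG\setminus G)=0$ for $i>N:=g-1+m(e+f-m)$.

Let $B\subset\PP(\Hom(F,E))$ be the open set of the $[\phi]$ with $\operatorname{tr}(u\phi)\ne0$. It is the complement of an ample divisor, hence affine. Let $B'\subset\bG\times_JB$ be the set of pairs $(W,[\phi])$ with $\operatorname{im}\phi\subset W$. It is a bundle of affine spaces over $\bG\setminus G$, so it has the same cohomology.

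The projection $\pi\colon B'\to B$ is proper. Its fibre over a point of rank $t\le m$ has dimension $(m-t)(e-m)$. So a non-zero sheaf $R^q\pi_*\Q_\ell$ is supported on the locus of rank at most $t$, for some $t\le m$ with $q\le2(m-t)(e-m)$. This locus is affine, of dimension at most $g-1+t(e+f-t)$. By Artin's vanishing theorem, $H^p(B,R^q\pi_*\Q_\ell)\ne0$ implies
$$p+q\le g-1+t(e+f-t)+2(m-t)(e-m)=N-(m-t)(f-e+m-t)\le N.$$
The Leray spectral sequence concludes the proof.
\end{proof}

We return to the notation of \S\ref{SS:G}. There $f-e=g-d-1$, so the lemma applies directly only when $d\le g-1$. For larger $d$ we pass to the residual series.

\begin{lemma}\label{L:ambient}
Let $C$ be Petri general and $h=g-d+r\ge1$. Let $Y\subset G=G^r_d$ be a subvariety of codimension $k$, with $2k<\rho=\rho_r$. Then there is $Y'\in\CH^k(G)$ whose cohomology class is restricted from $\bG$, and such that $[Y]-Y'$ is represented by a cycle on $G\setminus G^\circ$.
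\end{lemma}

\begin{proof}
If $d\le g-1$, take $Y'=[Y]$ and use Lemma \ref{L:Lef}.

Let $d\ge g$. Let $\bG'$ be the bundle of $h$-dimensional subspaces of $F^\vee$, with universal subbundle $S'$, and let $G'\subset\bG'$ be the zero scheme of $S'\to E^\vee$. By Serre duality $G'\cong G^{h-1}_{2g-2-d}$, which is smooth of dimension $\rho$. Lemma \ref{L:Lef} applies to $u^\vee$ and shows that $H^{2k}(\bG')\to H^{2k}(G')$ is onto.

Consider $G''=G\times_JG'$. Its part over $W_d^{r+j}\setminus W_d^{r+j+1}$ has dimension at most
$$\rho_{r+j}+j(r+1)+jh=\rho-j^2.$$
Inside the smooth variety $G\times_J\bG'$, of dimension $\rho+h(f-h)$, the scheme $G''$ is the zero scheme of a section of $\Hom(S',(E/S)^\vee)$. This bundle has rank $h(e-r-1)=h(f-h)$. So $G''$ has pure dimension $\rho$, and its class is the restriction of the top Chern class $\kappa'$ of that bundle, which is defined on $\bG\times_J\bG'$.

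View $G''$ as a correspondence $\Psi$ from $G'$ to $G$. For $w\in H^{2k}(\bG')$, the projection formula and base change give
$$\Psi(w|_{G'})=\big(\mathrm{pr}_{\bG*}(w\,\kappa')\big)|_G.$$
Hence $\Psi(H^{2k}(G'))$ consists of classes restricted from $\bG$. Over $J\setminus W_d^{r+1}$, the schemes $G$, $G'$ and $G''$ are all identified with $G^\circ$, and $\Psi$ is the identity there. Let $Y_1$ be the closure of $Y\cap G^\circ$ in $G'$. Then $Y'=\Psi[Y_1]$ agrees with $[Y]$ in $\CH^k(G^\circ)$, and so it has both properties.
\end{proof}

\begin{thm}\label{T:div}
Let $C$ be Petri general and $r\ge1$. The numerical class of every cycle supported on $C_d^r$ is divisible by $\theta^{A_r}$ in $N^*(C_d)$.
\end{thm}

\begin{proof}
We use descending induction on $r$; for large $r$ the locus $C_d^r$ is empty. We may assume $h\ge1$ and $\rho\ge0$, since otherwise $A_r=0$ or $C_d^r=\emptyset$. The map $\psi\colon\PP(S|_G)\to C_d^r$ is surjective. So a cycle on $C_d^r$ is a combination of classes $x^j\Phi(Y)$, with $Y\subset G$ a subvariety, and it is enough to treat $\Phi(Y)$. Let $k$ be the codimension of $Y$ and $n=\rho+r-k$, as in \eqref{E:hk}.

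If $2k\ge\rho$, then $2(n-r)\le\rho$. By Proposition \ref{P:dimV}, $\Phi(Y)\in K^r_n=V^r_n$, and we are done.

If $2k<\rho$, take $Y'$ as in Lemma \ref{L:ambient}. The class $\Phi([Y]-Y')$ is supported on $C_d^{r+1}$, and $A_{r+1}\ge A_r$. By induction it remains to treat $z=\Phi(Y')$. The cohomology class of $Y'$ is a sum of terms $\eta\gamma$, where $\eta\in H^{2c}(J)$ and $\gamma$ is a monomial of degree $k-c$ in the Chern classes of $S$.

Let $\omega$ be a primitive cycle of codimension $b\le n$. By \eqref{E:Phi} and Lemma \ref{L:HT}, the term $\eta\gamma$ contributes to $a_i(z,\omega)$ the amount
$$v_\gamma(i)\int_J\eta\,\omega\,\theta^{g-b-c}.$$
If $c<b$, the integral is zero, because $\omega\,\theta^{g-2b+1}=0$. If $c\ge b$, then $v_\gamma\in T_{r+k-c}\subset T_{r+k-b}$. So the rational vector $(a_i(z,\omega))_i$ is a $\Q_\ell$-linear combination of rational vectors of $T_{r+k-b}[n-b]$, and hence it belongs to that space. Since $r+k=d-n-A_r$, Lemma \ref{L:coord} shows that $\theta^{A_r}$ divides $z$.
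\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}]
By Theorem \ref{T:A} and Proposition \ref{P:lower},
$$V^r_n\subset L^r_n=\langle\AJ^r_n(C_d)\rangle\subset K^r_n,\qquad
V^r_n\cap R_n(C_d)\subset\langle\AJt^r_n(C_d)\rangle\subset L^r_n\cap R_n(C_d).$$
With Proposition \ref{P:dimV}, this gives \eqref{E:dimt} and \eqref{E:dim}. In case (a), Theorem \ref{T:div} gives $L^r_n\subset V^r_n$, because $r$-contracted subvarieties lie in $C_d^r$. In cases (b) and (c) we have $V^r_n=K^r_n$. So in all three cases $L^r_n=V^r_n$, and the two faces span $V^r_n$ and $V^r_n\cap R_n(C_d)$. The tautological face is perfect by Corollary \ref{C:taut}.
\end{proof}

\begin{example}
Let $C$ be Petri general of genus $7$, and take $d=6$, $n=3$, $r=1$. Then $h=2$, $k=1$ and $\dim R_3(C_6)=4$. By \eqref{E:U}, the face $\AJt^1_3(C_6)$ spans the plane
$$z\cdot\theta^3=z\cdot(x\theta^2-5x^2\theta+10x^3)=0.$$
The second equation expresses the divisibility of $z$ by $\theta$. The classes $t\theta^3\pm(x\theta^2-5x^2\theta+10x^3)$ are nef for $t\gg0$.
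\end{example}

\section{Facets, edges and irrational faces}\label{S:cor}

It remains to prove the two corollaries. Recall that $\dim R_n(C_d)=1+\min\{n,d-n,g\}$ \cite[Prop.~2.3]{BKLV}.

\begin{proof}[Proof of Corollary \ref{C:C}]
(1) Take $r=1+\max\{0,n-g\}$. If $d\ge g+1$, the first term of \eqref{E:dimt} is positive. If $d\le g$, then $r=r_0=1$ and $\mu=\min\{n-1,2d-g-1-n\}$, which is non-negative when $2d\ge n+g+1$. If instead $2d<n+g+1$, then $d<g$, and $\dim C_d^1<n$ for a Brill-Noether general curve. All the faces then vanish, by Theorem \ref{T:A} or by \cite[Prop.~3.12]{BKLV}.

(2) The conditions $d\ge g$ and $d-n\ge g/2$ are the cases (b) and (c) of Theorem \ref{T:B} for $r=1$. Under either of them the face spans $K^1_n\cap R_n(C_d)$, which is the hyperplane orthogonal to $\theta^n\ne0$. If both fail and $C$ is Petri general, the face has dimension $(2d-g-n)_+<\min\{n,d-n\}=\dim R_n(C_d)-1$.

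(3) By \cite[Thm.~A(3)]{BKLV}, both $\AJ^r_n(C_d)$ and $\AJt^r_n(C_d)$ are the ray spanned by $[C_d^r]$. Apply Theorem \ref{T:A} and Corollary \ref{C:taut}.

(4) Suppose that $n\le g-2$, $d-n<g$ and $C_d^n=\emptyset$. A maximal chain has one face of each dimension $1,\dots,m$, where $m=\min\{n,d-n\}$. The faces decrease with $r$, so this requires $\AJt^m_n(C_d)\ne\{0\}$, and hence $\dim C_d^m\ge n$. This excludes $m=n$. If $m=d-n$, then $g-d+m=g-n\ge2$, and $\dim C_d^m\le d-2m<n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:D}]
Set $d=2g-2-c$, so that $r=d-g+1$ and $\rho_r=c$. Since $c<\gon(C)$, residuation gives $C_d^{r+1}=\emptyset$ and $G^r_d\cong C_c$. The correspondence $\Phi$ induces a linear map $N_m(C_c)\to N_{r+m}(C_d)$ defined over $\Q$. By Proposition \ref{P:estimate}, $\AJ^r_{r+m}(C_d)$ is the closure of the image of the effective cone. By Theorem \ref{T:B}, this face has dimension $1+\min\{m,c-m\}=\dim N_m(C_c)$. So $\Phi$ is injective, and it maps $\Pseff_m(C_c)$ onto the face.

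Now take $c=2$, $m=1$ and $g\ge10$. Ciliberto and Kouvidakis \cite{CK} (see also \cite{Ross}) proved that Nagata's conjecture for $g$ points implies that $\theta-(g-\sqrt g)x$ is nef on $C_2$. The conjecture says that a plane curve of degree $\delta$ has total multiplicity less than $\delta\sqrt g$ at $g$ very general points, and it is proved in \cite{OAI}. This nef class has square zero, so it spans an extremal ray of $\Pseff_1(C_2)$. The ray is irrational when $g$ is not a square.
\end{proof}

\end{document}
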